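# A first-order Rubin theorem for manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Koberda and de la Nuez González showed that one sentence about $\operatorname{Homeo}(M)$ recognizes a compact manifold $M$ among compact manifolds. In dimension at least two, we construct a sentence that recognizes $\operatorname{int}M$ among all locally dense actions on second countable locally compact spaces. It holds in many much smaller groups, including Hamiltonian, contact and locally approximating groups, and in every locally dense group when $M$ is a surface. No triangulation is needed. If the group contains a closed locally dense subgroup, we also recover the boundary.

## 1. Introduction

Manifolds are topological, Hausdorff and second countable. For $G\le\operatorname{Homeo}(X)$ and $U\subseteq X$ open, let $G[U]$ be the subgroup fixing $X\setminus U$ pointwise. The group is *locally dense* if $\overline{G[U]x}$ has nonempty interior whenever $x\in U$. If moreover $X$ is nonempty, locally compact, Hausdorff and without isolated points, we speak of a *Rubin action*. Rubin [R1] proved that the isomorphism type of $G$ then determines $X$. We ask when a single sentence in the language of groups determines $X$.

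### Known results

* Kim, Koberda and de la Nuez González [KKN1, Theorem 1.4] give a sentence recognizing each compact connected manifold among compact manifolds $N$. The group must contain $\operatorname{Homeo}_0(N)$. A second sentence handles the measure-preserving analogue. Their Question 9.4 asks for which other groups this holds.
* The same authors [KKN2] recognize closed smooth manifolds among smooth manifolds $N$, for groups containing $\operatorname{Diff}_0^\infty(N)$ or its volume-preserving analogue. For diffeomorphism groups they also recover the smooth structure.
* Koberda and de la Nuez González [KN] treat *locally approximating* groups, in which $G[U]$ is dense in $\operatorname{Homeo}(N)[U]$ for $U$ relatively compact in a chart. Among such actions on compact connected manifolds, they recognize each closed manifold that has a combinatorial triangulation.
* For full homeomorphism groups of arbitrary noncompact manifolds, first-order rigidity is independent of ZFC [HKNR].

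Each of these results assumes that the competing space is a manifold, and that the competing group is of the same special kind.

### New results

Write $\operatorname{supp}g=\operatorname{int}\overline{\{x:gx\ne x\}}$. A *tile* of $(g_1,\dots,g_k)$ is a connected component of a Boolean combination of the sets $\operatorname{supp}g_i$, formed in the algebra of regular open sets.

**Definition.** A group $G$ of homeomorphisms of a boundaryless manifold $X$ has *width at most $k$* if the following holds. For each compact $K\subseteq X$ and each open cover of $X$, there is a $k$-tuple in $G$ such that $K$ is covered by tiles of this tuple, each lying in a member of the cover.

**Theorem A.** *Let $M$ be a compact connected manifold of dimension $n\ge2$, possibly with boundary, and let $k\ge1$. There is a sentence $\varphi_{M,k}$ such that:*

1. *every locally dense $G\le\operatorname{Homeo}(\operatorname{int}M)$ of width at most $k$ satisfies $\varphi_{M,k}$;*
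2. *if $G\le \operatorname{Homeo}(X)$ is any Rubin action on a second countable space and $G\models\varphi_{M,k}$, then $X\cong\operatorname{int}M$.*

Part 2 makes no assumption on width, and does not assume that $X$ is a manifold, or even finite-dimensional.

By Proposition 2.4, part 1 with $k=n+1$ covers all the groups listed above. It also covers Hamiltonian, contact and PL groups, and suitable countable subgroups of these. Hamiltonian groups in dimension at least four, for example, satisfy none of the earlier hypotheses. For locally approximating groups, Theorem A removes the triangulation hypothesis of [KN].

Proposition 2.4 also shows that width at most $6$ is automatic on surfaces. This gives:

**Corollary.** *Let $M$ be a compact connected surface. A group with a Rubin action on a second countable space $X$ satisfies $\varphi_{M,6}$ if and only if $X\cong\operatorname{int}M$.*

A compactly supported group sees only the interior, so recovering the boundary requires another hypothesis.

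**Theorem B.** *For $M$ as in Theorem A there is a sentence $\psi_M$ with the following property. Let $N$ be a compact manifold of positive dimension. Suppose $G\le\operatorname{Homeo}(N)$ contains a closed subgroup of $\operatorname{Homeo}(N)$ that is locally dense on $\operatorname{int}N$. Then $G\models\psi_M$ if and only if $N\cong M$.*

In dimensions at least two, $\operatorname{Homeo}_0(N)$ and $\operatorname{Homeo}_{0,\mu}(N)$ are closed and locally dense on the interior [KKN1, Lemma 2.4]. In these dimensions Theorem B therefore contains both cases of the main theorem of [KKN1], with a single sentence. It also applies to the group of homeomorphisms fixing $\partial N$ pointwise.

We do not treat dimension one or smooth structures. We leave open whether every locally dense group has finite width when $n\ge3$.

### Method

Section 3 gives a sentence that forces an arbitrary Rubin action to interpret standard arithmetic and compact containment. The new idea is to compare covering numbers, which replaces the compression of balls used in [KKN1, KN]. Counting components of supports is an idea from those papers.

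Section 4 uses Vaught's category method [V] to express every arithmetical topological property by a group sentence.

Section 5 shows that being homeomorphic to a given manifold is such a property. For closed surfaces, compare [HM]. The last step follows the gluing argument of Cheeger and Kister [CK].

## 2. Supports, pieces and width

Fix a Rubin action. A *support* is a set $\operatorname{supp}g$ with $g\neq1$. Supports form a basis of $X$, since $G[U]$ moves each point of $U$. We write $\oplus$ for the join of regular open sets and $U^\perp=X\setminus\overline U$. We write $A\Subset U$ if $\overline A$ is a compact subset of $U$.

The *pieces* of an open set $U$ are the sets $C(x)=U\cap\overline{G[U]x}$, for $x\in U$.

**Lemma 2.1.** *The pieces partition $U$ into open sets. The $G[U]$-translates of a nonempty open subset of a piece cover that piece. If $U$ is regular open, so is every union of its pieces.*

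*Proof.* The interior of $C(x)$ is nonempty and invariant. It meets the orbit of $x$, so it contains $x$. If $y\in C(x)$, then $C(y)\subseteq C(x)$, so $C(x)$ is open. The open invariant set $C(y)$ then meets the orbit of $x$, whence $C(y)=C(x)$. Thus every orbit in a piece is dense in it. Finally, a union of pieces is open and closed in $U$. ∎

**Lemma 2.2.** *Suppose $X$ is a connected boundaryless manifold of dimension at least two.*

(a) *Let $O$ be open and connected, let $x_1,\dots,x_m\in O$ be distinct, and let $V_i\subseteq O$ be nonempty open sets. Some $g\in G[O]$ has $gx_i\in V_i$ for all $i$.*

(b) *The pieces of a regular open set are its components.*

*Proof.* A connected open set has only one piece. For (a), move the points one at a time, each within the complement in $O$ of the others.

For (b), we must show that $g\in G[U]$ preserves each component $C$ of $U$. We may assume $U\neq X$, so $U^\perp\ne\varnothing$. The map equal to $g$ on $C$ and to the identity elsewhere is continuous and proper. It has mod 2 degree one, as computed over $U^\perp$. Hence it is onto, which forces $gC=C$. ∎

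**Lemma 2.3.** *Under the hypotheses of Theorem B, every nonempty regular open $U\subseteq\operatorname{int}N$ is a support.*

*Proof.* Let $G_0$ be the closed subgroup. A sequence in $G_0$ with disjoint supports whose diameters tend to zero has an infinite product in $G_0$, because the partial products and their inverses converge uniformly.

Enumerate a basis $O_1,O_2,\dots$ of nonempty open subsets of $U$. If $O_j$ misses all supports chosen so far, choose a nontrivial element of $G_0$ whose support is $\Subset O_j$ and has diameter less than $1/j$. The product of the chosen elements has support $U$. ∎

We use Ostrand's theorem [O] in the following form. A compact metric space of dimension at most $n$ is a union of $n+1$ sets, each a finite disjoint union of compact sets of arbitrarily small prescribed diameter.

**Proposition 2.4.** *On a connected boundaryless $n$-manifold, $n\geq 2$, the following groups and their overgroups are locally dense of width at most $n+1$:*

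(a) *the identity components of the groups of compactly supported topological, PL, smooth, volume-preserving or contact transformations, and the compactly supported Hamiltonian group;*

(b) *locally approximating groups;*

(c) *the groups of Theorem B, acting on the interior.*

*On a surface, every locally dense group has width at most $6$.*

*Proof.* Suppose that each point has a neighbourhood in which, for every compact $K$ and open $O\supseteq K$, some element of $G[O]$ has support containing $K$. Apply Ostrand's theorem, and multiply such elements over each of the $n+1$ disjoint families. This shows that the width is at most $n+1$. Lemma 2.3 now gives (c).

The groups in (a) are classically locally transitive. In a standard chart, a small translation of $K$ can be cut off inside $O$ within the group: one cuts off the displacement, its potential, or its Hamiltonian. In the contact case, translate in the Reeb direction. The resulting element moves every point of $K$.

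Moving every point of a compact set is an open condition, as is moving a given point into a given open set. This proves (b). It also shows that suitable countable subgroups of the groups in (a) qualify.

On a surface, a fine handle decomposition covers a compact set by three finite families of small disjoint closed discs. Enclose each disc $\Delta$ in a slightly larger disc $\Delta'$, keeping each family disjoint. In $\operatorname{int}\Delta'\setminus\Delta$, take two relatively compact open strips $T_1,T_2$ that cross each other twice and together encircle $\Delta$.

Choose $a_i\in G[T_i]$ moving a point from one end of $T_i$ to the other. By Lemma 2.2(b), $a_i$ preserves the components of its support. So this support contains a path running the length of $T_i$. The two paths contain a loop winding around $\Delta$. Hence the component of $(\operatorname{supp}a_1\oplus\operatorname{supp}a_2)^\perp$ containing $\Delta$ lies in $\Delta'$. Taking products over each family gives six elements in all. ∎

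## 3. Defining finiteness

"Definable" always means by a parameter-free formula independent of the action. Rubin's expressibility theorem ([R2]; see [KKN1, Theorem 3.4]) says that $\operatorname{supp}f\subseteq\operatorname{supp}g$ is definable in all Rubin actions.

A family $(U_a)$ of regular open sets, indexed by a definable set of tuples, is *definable* if $\operatorname{supp}g\subseteq U_a$ is a definable relation in $(g,a)$. Since supports form a basis, inclusion, disjointness and membership in $G[U_a]$ are then definable.

Translation, Boolean operations and joins over definable index sets preserve definability. For example, a support $S$ lies in $\bigoplus U_a$ exactly when every support in $S$ meets some $U_a$. Pieces are also definable: those of $U$ are the minimal sets of the form $\bigoplus_{g\in G[U]}gS$, with $S\subseteq U$ a support. Quantifiers over sets in our formulas range over such families.

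Fix $k$. Call a Rubin action *good* if $X$ is a connected boundaryless manifold of dimension at least two and the width is at most $k$.

**Theorem 3.1.** *There is a sentence $\alpha_k$, true for all good actions, such that the following hold uniformly in every Rubin action satisfying it.*

1. *The standard structure $(\mathbb N,+,\times)$ is interpreted.*
2. *The relation $\Subset$ is definable on any definable families.*
3. *There is a definable collection of finite lists of regular open sets, with definable length and $j$th entry. Given compact $K_j$ and open $O_j\supseteq K_j$ for $j\le m$, some list $(V_1,\dots,V_m)$ satisfies $K_j\subseteq V_j\Subset O_j$.*

### 3.1. Codes

Let $\mathcal A,\mathcal B$ each be a family of disjoint nonempty open sets. A pair $(s,g)\in G^2$ *codes* the relation
$$\{(A,B)\in\mathcal A\times\mathcal B:\ g(A\cap\operatorname{supp}s)\cap B\ne\varnothing\}.$$

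A *region* is a piece of a support that itself has only one piece. An *index set* is given by regions $U_1,U_2$ and a set $A$ that is a support or empty. Its members are the pieces of $U_1\cap U_2$ that meet $A$.

A *labelling* $\lambda$ on an index set $\mathcal I$ consists of a $k$-tuple in $G$ and, for each of the $2^{2^k}$ Boolean combinations of its supports, a coded relation between the pieces of that combination and $\mathcal I$. Let $\lambda(I)$ be the join of all pieces related to $I\in\mathcal I$, and put $|\lambda|=\bigoplus_I\lambda(I)$. A labelling is specified by a fixed number of group elements.

**Lemma 3.2.** *In a good action:*

(a) *every finite relation between $\mathcal A$ and $\mathcal B$ is coded;*

(b) *intersections of two regions can have arbitrarily many pieces, so there are index sets of every finite size;*

(c) *given distinct $I_1,\dots,I_m\in\mathcal I$ and compact sets $K_j$ in open sets $O_j$, some labelling has $K_j\subseteq\lambda(I_j)\Subset O_j$ and all other values empty.*

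*Proof.* (a) List the pairs as $(A_r,B_r)$. Choose distinct points $x_r\in A_r$, and by Lemma 2.2 choose $g$ with $gx_r\in B_r$. Let $s$ be a product of nontrivial elements supported in small disjoint neighbourhoods of the $x_r$ inside $A_r\cap g^{-1}B_r$.

(b) In a chart $\mathbb R^n$, the sets $O_1=\{x_n>0\}$ and $O_2=\{x_n<\sin x_1\}$ are connected. Choose $m$ points in distinct components of $O_1\cap O_2$. By Lemma 2.2, any component of a support in $O_i$ has a $G[O_i]$-translate $U_i$ containing all these points. These $U_i$ are the required regions.

(c) Cover $\bigcup K_j$ by finitely many tiles of one $k$-tuple, so small that each tile meeting $K_j$ is $\Subset O_j$. Tiles are pieces. By (a), we can relate each chosen tile to those $I_j$ for which it meets $K_j$. ∎

### 3.2. Comparing covering numbers

Let $U$ be a region and let $A,W\subseteq U$ be supports. Write $\operatorname{Cov}_U(A,W;\mathcal I)$ if some labelling $\lambda$ on $\mathcal I$ has $A\subseteq|\lambda|$, with each $\lambda(I)$ contained in a translate $g_IW$, $g_I\in G[U]$. If $\mathcal I$ is finite, this implies
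$$\overline A\subseteq\bigcup_{I\in\mathcal I}g_I\overline W.\tag{1}$$

We make three first-order definitions.

* For a support $A$ in a region $U$, write $A\ll U$ if for all supports $A',W\subseteq U$ there is a support $W'\subseteq U$ such that, for every index set $\mathcal I$,
$$\operatorname{Cov}_U(A',W';\mathcal I)\ \Longrightarrow\ \operatorname{Cov}_U(A,W;\mathcal I).$$
* The index set given by $(U_1,U_2,A)$ is *certified* if $A$ is empty, or if $A\ll U_1$ and $A\ll U_2$.
* For regular open $A,O$, write $A\Subset^*O$ if some labelling $\lambda$ on a certified index set has $A\subseteq|\lambda|$, and for each $I$ there are a support $A_I$ and a region $U_I$ with $\lambda(I)\subseteq A_I\ll U_I\subseteq O$.

Consider the following property of an action.

**(F)** For every region $U$ and all supports $A\Subset U$ and $W\subseteq U$, there is a finite index set $\mathcal I$ with $\operatorname{Cov}_U(A,W;\mathcal I)$.

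**Lemma 3.3.** *In any Rubin action with (F), $A\ll U$ implies $A\Subset U$, certified index sets are finite, and $\Subset^*$ implies $\Subset$.*

*Proof.* In the definition of $\ll$, take $A',W\Subset U$. For the resulting $W'$, property (F) supplies a finite $\mathcal I$. Then (1) gives $A\Subset U$.

A compact subset of $U_1\cap U_2$ meets only finitely many pieces, which proves the second claim. The third follows from the first two. ∎

**Lemma 3.4.** *A good action has (F) and certified index sets of all finite sizes. In it, $\Subset^*$ coincides with $\Subset$.*

*Proof.* Fix a region $U$. For supports $A\Subset U$ and $W\subseteq U$, let $c(A,W)$ be the least number of $G[U]$-translates of $W$ that cover $\overline A$. It is finite by Lemma 2.1. Shrinking such a cover to compact sets and applying Lemma 3.2(c) gives
$$|\mathcal I|\ge c(A,W)\ \Longrightarrow\ \operatorname{Cov}_U(A,W;\mathcal I).\tag{2}$$
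This proves (F).

Choose $A\Subset U$ minimizing $s(A)=\sup_Wc(A,W)\in\mathbb N\cup\{\infty\}$. We claim that $A\ll U$.

Given $A',W$, take a support $A''\Subset A'$. Since $s(A'')\ge s(A)$, some $W''$ has $c(A'',W'')\ge c(A,W)$. Take a support $W'\Subset W''$. If $\operatorname{Cov}_U(A',W';\mathcal I)$ holds, then either $\mathcal I$ is infinite or (1) gives $|\mathcal I|\ge c(A'',W'')$. In both cases (2) applies. This proves the claim.

Translates of $A$ under $G[U]$, and supports contained in them, also minimize $s$. By Lemma 2.2(a), each finite subset of $U$ therefore has a neighbourhood in which every support is $\ll U$.

Apply this to points in $m$ distinct pieces of $U_1\cap U_2$, for both $U_1$ and $U_2$. A union of small supports around these points gives a certified index set of size $m$.

Finally, suppose $A\Subset O$. We can cover $\overline A$ by finitely many supports $A_j\ll U_j\subseteq O$. Lemma 3.2(c) then gives $A\Subset^*O$. ∎

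### 3.3. Proof of Theorem 3.1

Say that $\mathcal I'$ is a *successor* of $\mathcal I$ if some coded relation is a bijection from $\mathcal I$ onto $\mathcal I'$ minus one member.

Call a labelling *$(W,U)$-strict* if its index set is certified and each value is $\Subset^*$ some $G[U]$-translate of $W$. A *nested pair* consists of labellings $\lambda,\lambda'$ on the same certified index set, with $\lambda(I)\Subset^*\lambda'(I)$ for all $I$.

Let $\alpha_k$ be the conjunction of the following statements.

**(A1)** There is an empty certified index set. Each certified index set has a certified successor. Coded relations between two certified index sets are closed under adding one pair.

**(A2)** Every support $W$ contains a support $W_0$ with the following property. For every region $U\supseteq W$, every $g\in G[U]$ and every $(W,U)$-strict $\lambda$, there is a $(W,U)$-strict $\lambda'$, on a successor of the index set of $\lambda$, with $|\lambda|\oplus gW_0\subseteq|\lambda'|$.

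**(A3)** For every support $S'$ there is a support $S\Subset^*S'$.

**(A4)** Given a nested pair $(\lambda,\lambda')$ on $\mathcal I$, a member $J\in\mathcal I$ and supports $S\Subset^*S'$, there is a nested pair $(\mu,\mu')$ on $\mathcal I$ with
$$\lambda(J)\oplus S\subseteq\mu(J),\qquad \mu'(J)\subseteq\lambda'(J)\oplus S',$$
and with $\lambda(I)\subseteq\mu(I)$ and $\mu'(I)\subseteq\lambda'(I)$ for $I\ne J$.

Good actions satisfy these by Lemmas 3.2–3.4. In (A2) take $W_0\Subset W$. In (A4) apply Lemma 3.2(c) twice, first to obtain $\mu'$ and then $\mu$.

Now take any Rubin action satisfying $\alpha_k$. Given $A\Subset U$ and $W\subseteq U$, finitely many $G[U]$-translates of $W_0$ cover $\overline A$. Start with the empty labelling and apply (A2) once for each translate. The resulting index set is finite, so (F) holds and Lemma 3.3 applies.

By (A1), certified index sets have all finite sizes, and all relations between them are coded. Modulo coded bijections they form $\mathbb N$. Addition is expressed by two injections whose images partition the target. Multiplication is expressed by two functions that together give a bijection onto a product. This proves part 1.

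A *list* is a labelling on a certified index set, together with a coded linear order of that set. Its length and its $j$th entry are definable using coded bijections.

If $O$ is regular open and $x\in O$, there are supports with $x\in S\Subset^*S'\subseteq O$. Indeed, apply (A3) inside the piece containing $x$, and translate by $G[O]$.

Given $K_j\subseteq O_j$, shrink $O_j$ to a regular open neighbourhood of $K_j$, and cover $K_j$ by finitely many such sets $S$. Begin with the nested pair whose values are all empty. Finitely many applications of (A4) yield
$$K_j\subseteq\lambda(I_j)\Subset^*\lambda'(I_j)\subseteq O_j.$$
This proves part 3. It also shows that $A\Subset O$ if and only if some nested pair on a one-element index set has $A\subseteq\lambda(I)$ and $\lambda'(I)\subseteq O$. This proves part 2. ∎

## 4. Arithmetical properties are first order

Let $Q=[0,1]^{\mathbb N}$, with metric $d(x,y)=\sup_i2^{-i}|x_i-y_i|$. A *box* is a product of nonempty relatively open rational intervals, almost all equal to $[0,1]$. Number the boxes computably. The *code* of a compact subset of $Q$ is the set of boxes meeting it.

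A property of compact pairs $Y\subseteq Z\subseteq Q$ is *arithmetical* if it is defined by a formula of first-order arithmetic with predicates for the two codes.

Consider a class of Rubin actions satisfying $\alpha_k$, each with a metrizable compactification $Z$ of $X$. Put $Y=Z\setminus X$. In this section bars denote closure in $Z$, while $\Subset$ and $\perp$ still refer to $X$. Call these compactifications *visible* if there is a definable collection of finite lists of regular open subsets of $X$ such that:

**(V1)** the conditions $\overline V\cap\overline{V'}\ne\varnothing$ and $\overline V\cap Y\neq\varnothing$ are definable for entries of lists;

**(V2)** for compact $K_j$ and open $O_j\supseteq K_j$ in $Z$, $j\le m$, some list has $K_j\subseteq\overline{V_j}\subseteq O_j$.

The second condition in (V1) is always definable, as the negation of $V\Subset X$. We then call $V$ *unbounded*.

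**Proposition 4.1.** *For a visible class and an arithmetical property $\mathcal P$, there is a sentence that holds in $G$ exactly when $\mathcal P(f(Z),f(Y))$ holds for comeagrely many $f\in C(Z,Q)$.*

*Proof.* A *constraint* $p$ is a list $(V_j)$ together with a number coding boxes $(\beta_j)$. Put
$$N(p)=\{f\in C(Z,Q): f(\overline{V_j})\subseteq\beta_j\text{ for all }j\}.$$
By (V2), these open sets form a basis.

A finite system of requirements $f(\overline{V_j})\subseteq\beta_j$ is solvable if and only if $\beta_i$ meets $\beta_j$ whenever $\overline{V_i}$ meets $\overline{V_j}$. For sufficiency, note that finitely many pairwise intersecting boxes have a common point. So there is a constant solution near each point of $Z$. A partition of unity combines these solutions, since boxes are convex. By (V1), the relation $N(p)\cap N(q)\ne\varnothing$ is therefore definable.

Restrict to constraints with $N(p)\neq\varnothing$. Write $p\Vdash\theta$ if the arithmetical formula $\theta$ holds of $(f(Z),f(Y))$ for comeagrely many $f\in N(p)$. We show by induction on $\theta$ that this is definable in $p$ and the numerical variables. Purely numerical atomic formulas are handled by Theorem 3.1.

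Let $\theta$ say that $\beta$ meets $f(Z)$. By (V2), it defines the union of the open sets $N((V),(\beta))$ with $V\neq\varnothing$. Hence $p\Vdash\neg\theta$ if and only if $N(p)$ misses all of them, which is definable. For $f(Y)$, use unbounded $V$ instead.

All sets involved are Borel, so they have the Baire property. Thus, for every $\theta$,
$$p\Vdash\neg\theta\iff\text{no }q\text{ with }N(q)\cap N(p)\ne\varnothing\text{ has }q\Vdash\theta.$$
This handles negation, and also atomic formulas through double negation. Finally, $\Vdash$ commutes with conjunction and with universal number quantifiers. The required sentence is $\forall p\,(p\Vdash\mathcal P)$. ∎

Let $X^+$ be the one-point compactification of $X$, or $X$ itself if $X$ is compact.

**Lemma 4.2.** *For second countable $X$, the compactifications $Z=X^+$ are visible.*

*Proof.* The closures of $V,V'$ are disjoint exactly when $V\Subset V'^\perp$ or $V'\Subset V^\perp$. This gives (V1).

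Use the lists of Theorem 3.1, allowing a numerically coded set of entries $V$ to be replaced by $V^\perp$. If $\infty\notin K_j$, choose $K_j\subseteq V\Subset O_j\cap X$. Otherwise choose $Z\setminus O_j\subseteq V\Subset X\setminus K_j$ and use $V^\perp$. This gives (V2). ∎

**Lemma 4.3.** *Fix $n\ge2$ and $k=n+1$. For groups as in Theorem B on connected $n$-manifolds $N$, the compactifications $Z=N$ of $X=\operatorname{int}N$ are visible.*

*Proof.* These actions are good. We use the lists of Theorem 3.1.

By Ostrand's theorem, $N$ is covered by $n+1$ regular open subsets of $N$ with arbitrarily small components. Choose finitely many of these components that cover $N$. By Lemma 2.3, their intersections with $X$ are tiles of one $k$-tuple. Relate $I_j$ to the tiles whose components meet $K_j$. This proves (V2).

The closures of $V,V'$ meet in $X$ exactly when some support $S\Subset X$ fails $S\cap V\Subset V'^\perp$. Adapting [KKN1, §5], we claim that they meet in $\partial N$ exactly when the following holds:

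> There is an unbounded support $A\subseteq V$ such that, for each unbounded support $A'\subseteq A$, some $g\in G$ makes both $A'\cap(\operatorname{supp}g)^\perp$ and $gA'\cap V'$ unbounded.

An open set accumulating at $y\in\partial N$ contains a support whose closure meets $\partial N$ exactly in $y$. Indeed, take a union of small balls converging to $y$ and use Lemma 2.3.

Suppose the displayed statement holds. Choose $A'\subseteq A$ of this form. Then $g$ fixes $y$, so $gA'\cap V'$ can accumulate on the boundary only at $y$. Hence $y\in\overline V\cap\overline{V'}$.

Conversely, given such a boundary point $y$, choose $A\subseteq V$ of this form. Every unbounded $A'\subseteq A$ accumulates at $y$. Working in shrinking half-balls about $y$, alternately choose connected open sets $O_j\Subset X$ meeting both $A'$ and $V'$, and nonempty open sets $W_j\Subset A'$. We can arrange that all these sets have disjoint closures and converge to $y$.

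In the closed subgroup, choose $g_j$ supported in $O_j$ that moves a point of $A'\cap O_j$ into $V'$. The infinite product of the $g_j$ fixes each $W_j$ pointwise and is the required $g$. This proves (V1). ∎

## 5. Recognizing a manifold is arithmetical

Let $D_r\subseteq\mathbb R^n$ be the closed ball of radius $r$, and $D_r^\circ$ its interior. An *open cell* is a space homeomorphic to $\mathbb R^n$.

### 5.1. Topological tools

We use the following published results.

**The α-approximation theorem, for spheres.** Given $n\ge2$ and $\varepsilon>0$, there is $\delta>0$ with the following property. Let $f,g:S^n\to S^n$ be maps. Suppose $fg\simeq\mathrm{id}$ with tracks of diameter less than $\delta$, and $gf\simeq\mathrm{id}$ with tracks whose $f$-images have diameter less than $\delta$. Then $f$ is within $\varepsilon$ of a homeomorphism. See [CF] for $n\ge5$, [FW] for $n=4$, and [J1, J2] for $n=2,3$. The case $n=3$ uses Perelman's proof of the Poincaré conjecture.

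**Edwards–Kirby** [EK, §5]. Let $O$ be open in a boundaryless manifold $E$, and let $C\subseteq O$ be compact. Suppose open embeddings $e_\nu:O\to E$ converge to the inclusion. Then for large $\nu$ there are homeomorphisms $\kappa_\nu\to\mathrm{id}$ of $E$, supported in a fixed compact subset of $O$, with $\kappa_\nu=e_\nu$ on $C$.

**Brown** [B1, B2]. If $D_3$ is embedded in $S^n$, the restriction to $D_2$ extends to a homeomorphism $\mathbb R^n\cup\{\infty\}\to S^n$. An increasing union of a sequence of open $n$-cells in an $n$-manifold is an open cell.

**Collars** [KS, Essay I, Appendix A]. Boundaries have collars. Given two collars parametrized by $[0,t+1]$, a homeomorphism fixing the boundary carries one to the other on $[0,t]$.

The next lemma follows Ferry's argument in [F].

**Lemma 5.1.** *Given $n\ge1$ and $\varepsilon>0$, there is $\delta>0$ such that if $f,g:S^n\to S^n$ satisfy $d(fg,\mathrm{id})<\delta$, then $f$ is within $\varepsilon$ of a homeomorphism.*

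*Proof.* Use the round metric. For small $\delta$, the map $g$ has degree $\pm1$, so it is onto. If $n=1$, the intermediate value theorem shows that a lift of $f$ to $\mathbb R$ is monotone up to an error $2\delta$, which suffices. Let $n\ge2$.

For small concentric open balls $B_r$, put $V_r=f^{-1}(B_r)$. Then
$$g^{-1}(V_r)\subseteq B_{r+\delta},\qquad V_r\subseteq g(B_{r+\delta})\subseteq V_{r+2\delta}.$$
So $V_r$ lies in one component $W$ of $V_{r+2\delta}$.

Let $V$ be a component of $V_r$. The proper map $g^{-1}V\to V$ has degree $\pm1$, so it is onto in homology by Poincaré duality. Its composite with $V\to W$ factors through a ball. Hence $V\to W$ is zero on reduced homology.

Lift $g|_{B_{r+\delta}}$ to the universal cover $p:\widetilde W\to W$. The components of $p^{-1}V$ are isomorphic covers of $V$. So the degree of $g^{-1}V\to V$ is a multiple of their number of sheets, and is zero if that number is infinite. The number is therefore one, and $V\to W$ is trivial on $\pi_1$.

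A map of connected complexes that is trivial on $\pi_1$ factors through a simply connected complex. Now suppose that the first and last of three composable maps factor through $(i-1)$-connected complexes $C,C'$, where $i\geq2$, and that the middle map is zero on $H_i$. Then $C\to C'$ is zero on $\pi_i$ by the Hurewicz theorem. Attaching $(i+1)$-cells to $C$ shows that the composite factors through an $i$-connected complex. By induction, $V_r\to V_{r+c\delta}$ factors through an $n$-connected complex, for some $c=c(n)$.

Take a triangulation whose simplices have $f$-images of diameter less than $\delta$. We can now construct a homotopy $\mathrm{id}\simeq gf$ skeleton by skeleton, with $f$-images of tracks of diameter $O_n(\delta)$. Short geodesics give $fg\simeq\mathrm{id}$. Apply the α-approximation theorem. ∎

### 5.2. Effective charts

Fix a uniformly computable dense sequence in $C(Q,Q)$, whose members we call *rational maps*. Their restrictions are dense in $C(Z,Q)$ for every compact $Z\subseteq Q$. A *rational ball* in $C(Z,Q)$ has rational centre and radius. We fix computable copies of $D_2$ and $S^n$ in $Q$.

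Let $z$ code the compact pair under discussion. *Effective* means computable from the Turing jump $z^{(c)}$, where **$c$ is a constant independent of $z$**. We may increase $c$ finitely many times, and the program may depend on $z$. A compact set is effective if its code is. A map is effective if it is the uniform limit, at rate $2^{-j}$, of an effective sequence of rational maps.

Nonempty effective compact sets have effective dense sequences. By compactness, distances, inclusions and injectivity can be expressed by quantifying over these sequences and over the rationals. They are therefore arithmetical, uniformly in the programs. In the same way, images, composites and inverses of effective embeddings are effective. The purpose of the definition is that "there is an effective map" is a quantifier over programs, hence over $\mathbb N$.

Call $\mathcal H\subseteq C(Z,Q)$ *located* if the set of rational balls meeting it is effective.

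**Lemma 5.2.** *Let $Z,Z'$ be nonempty effective compact sets.*

(a) *If $\mathcal H\subseteq C(Z,Q)$ is nonempty and located, then $\overline{\mathcal H}$ has an effective dense sequence. If $\mathcal H$ consists of embeddings, the sequence can be chosen to consist of embeddings.*

(b) *If $Z'$ is an absolute neighbourhood retract (ANR), then $C(Z,Z')$ is located.*

*Proof.* (a) Start from any rational ball meeting $\mathcal H$. At stage $j$, replace the current ball $B(q,r)$ by the first ball $B(q',r')$ that meets $\mathcal H$ and has $r'<2^{-j}$ and $d(q,q')+r'<r$. For embeddings, also require
$$\inf\{d(q'x,q'y):d(x,y)>2^{-j}\}>2r'.$$
Sufficiently small balls around a member of $\mathcal H\cap B(q,r)$ qualify. The centres converge to a map of the required kind.

(b) The ball $B(q,r)$ meets $C(Z,Z')$ exactly when there is a rational $r'<r$ such that, for each $\eta>0$, some rational map in $B(q,r')$ has image within $\eta$ of $Z'$. For sufficiency, compose with a neighbourhood retraction. ∎

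**Lemma 5.3.** *Let $Z$ be an effective compact ANR and $\phi:\mathbb R^n\to Z$ an open embedding, $n\geq1$. Then $\phi|_{D_2}$ is a uniform limit of effective embeddings $D_2\to Z$.*

*Proof.* Identify $\mathbb R^n$ with its image. We first find an effective open cell around $D_3$, and then parametrize it.

*Step 1.* A *rational open set* is the intersection of $Z$ with a finite union of boxes. Fix rational open sets with
$$\varnothing\ne W\subseteq D_1,\qquad D_3\subseteq P_0\Subset D_4^\circ\subseteq R\Subset\mathbb R^n.$$
For rational open sets $P_0\subseteq P\Subset P'\subseteq R$, write $P\prec P'$ if some open cell contains $\overline P$ and lies in $P'$. We claim that this is equivalent to:

> (∗) There is a rational open $L$ with $P\subseteq L\Subset P'$ such that, for every $\delta>0$, there are $f,g\in C(Z,Z)$ for which $d(fg,\mathrm{id})<\delta$, both maps are within $\delta$ of the identity on $Z\setminus L$, both map $\overline L$ into $P'$, and $f(\overline P)\subseteq W$.

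If the cell exists, take a homeomorphism $f$, compactly supported in it, with $f(\overline P)\subseteq W$. Put $g=f^{-1}$ and let $L$ contain $\overline P$ and the closed support.

Conversely, take $f_j,g_j$ as in (∗) for $\delta=1/j$. Choose a compactly supported continuous $\chi:\mathbb R^n\to[0,1]$ equal to $1$ on $\overline R$. For large $j$, the formulas
$$F_j=\chi f_j+(1-\chi)\,\mathrm{id},\qquad G_j=\chi g_j+(1-\chi)\,\mathrm{id}$$
define self-maps of $S^n=\mathbb R^n\cup\{\infty\}$. Both converge uniformly to the identity off $L$. On a fixed neighbourhood of $\overline L$ we eventually have $F_jG_j=f_jg_j$. Hence $F_jG_j\to\mathrm{id}$ uniformly on $S^n$.

Lemma 5.1 gives homeomorphisms $h_j$ with $d(h_j,F_j)\to0$. For large $j$, the cell $h_j^{-1}(D_2^\circ)$ contains $\overline P$. It lies in $L$, because $L\supseteq D_3$ and $h_j$ is close to the identity off $L$. This proves the claim.

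The conditions on $(f,g)$ in (∗) are open. By Lemma 5.2 they can be tested on an effective dense sequence, so $\prec$ is effective.

We have $P_0\prec R$. Whenever $P\prec R$, some $P'$ satisfies $P\prec P'\prec R$, as one sees by exhausting the cell by balls. Always choosing the first such $P'$ gives an effective sequence $P_0\prec P_1\prec\cdots$. By Brown's theorem, its union $\Omega$ is an open cell.

*Step 2.* Put $\rho(x)=d(x,Z\setminus\Omega)$. The effective map
$$\gamma(x)=(\rho(x),\rho(x)x)\in[0,1]\times Q=Q$$
embeds $\Omega$ and collapses its complement. Its image $\Sigma$ is homeomorphic to $S^n$.

By Lemma 5.1, a ball $B(q,r)$ contains a homeomorphism $\Sigma\to S^n$ exactly when the following holds. For some rational $r'<r$ and every $\delta>0$, there are $f:\Sigma\to S^n$ in $B(q,r')$ and $g:S^n\to\Sigma$ with $d(fg,\mathrm{id})<\delta$.

By Lemma 5.2 this can again be tested on effective dense sequences. So the set of homeomorphisms $\Sigma\to S^n$ is located. A uniform limit of surjections is onto, so Lemma 5.2(a) shows that effective homeomorphisms are dense in this set. The same follows for homeomorphisms $S^n\to\Sigma$.

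By Brown's theorem, $\gamma|_{D_2}$ extends to a homeomorphism $S^n\to\Sigma$. Approximate it by effective homeomorphisms $u$ with $u(D_2)\subseteq\gamma(\Omega)$. The maps $\gamma^{-1}u|_{D_2}$ are the required embeddings. ∎

### 5.3. Gluing

Let $E\subseteq Q$ be a boundaryless manifold, and let $\pi_\nu:X_\nu\to Q$ be a sequence of continuous maps. A *lift* of a compact set $K\subseteq E$ consists of open neighbourhoods $U\subseteq E$ and $T\subseteq Q$ of $K$ and, for large $\nu$, open embeddings $h_\nu:U\to X_\nu$ such that
$$\pi_\nu h_\nu\to\mathrm{id}\text{ uniformly},\qquad\pi_\nu^{-1}(T)\subseteq h_\nu(U).$$

A lift restricts to any compact $K'\subseteq K$ and any open $U'$ with $K'\subseteq U'\subseteq U$. One need only shrink $T$ to a neighbourhood of $K'$ at positive distance from $E\setminus U'$.

**Lemma 5.4.** *Given lifts of $K_1$ and $K_2$, there is a lift of $K_1\cup K_2$ that agrees with the first near $K_1$.*

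*Proof.* Write the lifts as $(U_i,T_i,h^i_\nu)$. Take an open $O$ with $K_1\cap K_2\subseteq O\Subset U_1\cap U_2\cap T_2$. The maps $(h^2_\nu)^{-1}h^1_\nu$ are eventually defined on $O$ and converge to the inclusion. By Edwards–Kirby, we may replace $h^2_\nu$ by $h^2_\nu\kappa_\nu$ and assume that $h^1_\nu=h^2_\nu$ on a fixed open $O'\supseteq K_1\cap K_2$.

Restrict to neighbourhoods $U_i'\Subset U_i$ of $K_i$ with $\overline{U'_1}\cap\overline{U'_2}\subseteq O'$. The maps then glue to open maps on $U_1'\cup U_2'$, and only injectivity remains to be checked.

Suppose $h^1_\nu(x_\nu)=h^2_\nu(y_\nu)$ for infinitely many $\nu$, with $x_\nu\in U_1'$ and $y_\nu\in U_2'$. Then $d(x_\nu,y_\nu)\to0$. By compactness, both points eventually lie in $O'$, so they are equal. ∎

If $M$ is compact with nonempty boundary, write
$$\operatorname{int}M=M_0\cup(\partial M\times[0,\infty)),\qquad M_t=M_0\cup(\partial M\times[0,t]),$$
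where $M_0\cong M$. The following collar argument is standard.

**Lemma 5.5.** *Let $X$ be σ-compact and $h:M_0\to X$ an embedding. Suppose every compact subset of $X$ lies in the image of an open embedding $\operatorname{int}M\to X$ extending $h$. Then $X\cong\operatorname{int}M$.*

*Proof.* Write $X=\bigcup L_j$ with $L_j$ compact. Suppose $H_j$ is such an embedding, with $L_j\subseteq H_j(M_{t_j})$. Choose another, $H$, whose image contains $L_{j+1}\cup H_j(M_{t_j+1})$.

Apply uniqueness of collars to $H^{-1}H_j$ on $\partial M\times[0,t_j+1]$. It lets us reparametrize $H$ to an embedding $H_{j+1}$ that agrees with $H_j$ on $M_{t_j}$. Choose $t_{j+1}>t_j+1$ with $L_{j+1}\subseteq H_{j+1}(M_{t_{j+1}})$. The limit of the $H_j$ is a homeomorphism. ∎

### 5.4. Recognition

**Proposition 5.6.** *Let $M$ be a compact connected $n$-manifold, $n\geq2$.*

(a) *There is an arithmetical property that holds of a pair $(Z,Y)=(X^+,X^+\setminus X)$ in $Q$ exactly when $X\cong\operatorname{int}M$.*

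(b) *If $\partial M\ne\varnothing$, there is an arithmetical property that holds of a compact connected $n$-manifold pair $(N,\partial N)$ in $Q$ exactly when $N\cong M$.*

*Proof.* Let $E$ be the interior of a compact manifold, not necessarily connected. Embed the ANR $E^+$ in $Q$. Fix finitely many charts $\phi_1,\dots,\phi_m$ of $E$, each defined on all of Euclidean space. Fix finite unions of boxes $T_i$ with
$$\phi_i(D_1)\subseteq T_i,\qquad\overline{T_i}\cap E^+\subseteq\phi_i(D_2^\circ).$$
For each $\nu$, fix rational maps $q_{i\nu}$ within $1/\nu$ of $\phi_i$ on $D_2$.

A *$\nu$-atlas* on $(Z,Y)$ consists of an effective map $\pi:Z\to Q$ and effective embeddings $e_i:D_2\to X=Z\setminus Y$ such that
$$e_i(D_2^\circ)\text{ is open},\qquad d(\pi e_i,q_{i\nu})<1/\nu,\qquad\pi^{-1}(\overline{T_i})\subseteq e_i(D_2^\circ).\tag{3}$$
For fixed $\nu$, this mentions only finitely many rational data about $E$, so it is an arithmetical condition. Openness is expressed by saying that, for each rational $r<2$, some neighbourhood of $e_i(D_r)$ in $Z$ lies in $e_i(D_2)$.

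We record two facts.

*Existence.* If $\theta:(Z,Y)\to(E^+,E^+\setminus E)$ is a homeomorphism, then (3) holds for $\pi=\theta$ and $e_i=\theta^{-1}\phi_i$. By invariance of domain and Brouwer degree, (3) persists when the $e_i$ are replaced by nearby embeddings. Lemma 5.3 lets us take these to be effective. By compactness, every effective $\pi$ sufficiently close to $\theta$ then completes a $\nu$-atlas.

*Lifting.* If $(Z_\nu,Y_\nu)$ has a $\nu$-atlas for each $\nu$, the maps $e_i\phi_i^{-1}$ give a lift of $\phi_i(D_1)$. By Lemma 5.4, each compact subset of $\bigcup_i\phi_i(D_1)$ has a lift.

**The closed case of (a).** For closed $E$, choose the charts so that the sets $\phi_i(D_1)$ cover $E$. Call an atlas *covering* if $Z=\bigcup_i e_i(D_2)$. In that case $Y=\varnothing$ and $\pi(Z)$ lies within $2/\nu$ of $E$. So, for a sequence of covering $\nu$-atlases, any lift of $E$ eventually consists of homeomorphisms $E\to Z_\nu$.

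It follows that, for some $\nu$, every space with a covering $\nu$-atlas is homeomorphic to $E$. Otherwise we could choose a counterexample for each $\nu$. Conversely, every copy of $E$ has a covering $\nu$-atlas, by the existence argument.

**Part (a) with boundary.** Let $E=\operatorname{int}M$. Choose the charts and indices $m_0\le m_1\le m$ so that:

* for $i\le m_0$, the sets $\phi_i(D_1)$ cover $M_0$ and $\phi_i(D_2)\subseteq\operatorname{int}M_1$;
* for $i\le m_1$, they cover $M_2$ and $\phi_i(D_2)\subseteq M_3$;
* for $i\le m$, they cover $M_4$.

Let $\mathcal P_\nu$ be the following property:

> There is a $\nu$-atlas $(\pi,e)$ such that, for each compact $L\subseteq X$, some $\nu$-atlas $(\pi',e')$ has $e'_i=e_i$ for $i\le m_0$ and $L\subseteq\bigcup_{i\le m_1}e'_i(D_2)$.

It suffices to test the sets $L=\{x\in Z:d(x,Y)\ge1/j\}$, so $\mathcal P_\nu$ is arithmetical.

Suppose $X\cong E$. Build $(\pi,e)$ from a homeomorphism $\theta$, with $\theta e_i(D_2)\subseteq M_1$ for $i\le m_0$. Given $L$, choose a homeomorphism $\kappa$ of $E$ that fixes $M_1$ pointwise and has $\kappa\theta(L)\subseteq M_2$. Build $(\pi',e')$ from $\kappa\theta$, keeping the first $m_0$ embeddings. This proves $\mathcal P_\nu$.

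Suppose now that for every $\nu$ some $X_\nu\not\cong E$ satisfies $\mathcal P_\nu$. Put $T^0=\bigcup_{i\le m_0}T_i$. The atlases $(\pi_\nu,e)$ give a lift $(U,T,h_\nu)$ of $M_0$, and we may assume $U\Subset E\cap T^0$.

There is a homeomorphism $\operatorname{int}M_4\cong E$ fixing $M_0$. By Lemma 5.5, some compact $L_\nu\subseteq X_\nu$ therefore lies in the image of no open embedding of $\operatorname{int}M_4$ extending $h_\nu|_{M_0}$. Choose $(\pi'_\nu,e')$ for $L_\nu$.

On $C_\nu=\bigcup_{i\le m_0}e_i(D_2)$, the maps $\pi_\nu$ and $\pi'_\nu$ differ by at most $2/\nu$. This set contains $(\pi'_\nu)^{-1}(T^0)$, and eventually contains $h_\nu(U)$. So, after shrinking $T$, the maps $h_\nu$ also form a lift of $M_0$ for $\pi'_\nu$.

Lemma 5.4 gives a lift $H_\nu$ of $M_4$ for $\pi'_\nu$ that agrees with $h_\nu$ on $M_0$. Restrict it to a lift of $M_3$ with domain $\operatorname{int}M_4$. Since $\pi'_\nu(L_\nu)$ lies within $2/\nu$ of $M_3$, we eventually have $L_\nu\subseteq H_\nu(\operatorname{int}M_4)$. This is a contradiction. So some $\mathcal P_\nu$ is the required property.

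**Part (b).** Embed $M$ in $Q$. For a pair $(N,\partial N)$ in $Q$, form the double
$$\widehat N=(N\times\{0,1\})\cup(\partial N\times[0,1])\subseteq Q\times[0,1]\cong Q.$$
This is an effective compact set. Let $\mathcal P_\nu$ say that there is a rational map $\pi$ with two properties: $\pi|_{\partial N}$ belongs to a covering $\nu$-atlas modelled on $\partial M$, and $\pi\times\mathrm{id}$ belongs to a covering $\nu$-atlas on $\widehat N$ modelled on $\widehat M$. If $N\cong M$, this holds with $\pi$ sufficiently close to a homeomorphism.

Suppose $N_\nu$ satisfies $\mathcal P_\nu$ for each $\nu$. The closed case eventually gives homeomorphisms $b_\nu:\partial M\to\partial N_\nu$ with $\pi_\nu b_\nu\to\mathrm{id}$. The maps $b_\nu\times\mathrm{id}$ on $\partial M\times(0,1)$ form a lift of $\partial M\times\{1/2\}$.

By Lemma 5.4, for large $\nu$ some homeomorphism $\widehat M\to\widehat N_\nu$ equals $b_\nu\times\mathrm{id}$ near this middle level. It carries halves to halves. The halves are $M$ and $N_\nu$ with collars attached, so $M\cong N_\nu$. As before, some $\mathcal P_\nu$ is the required property. ∎

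## 6. Proofs of the main theorems

For compact metrizable $Z$, embeddings are comeagre in $C(Z,Q)$. Each property in Proposition 5.6 holds either for all embedded copies of the relevant pair or for none. So Proposition 4.1 turns it into a sentence that expresses exactly that topological property.

**Proof of Theorem A.** Let $\sigma$ be the sentence obtained from Proposition 5.6(a), Lemma 4.2 and Proposition 4.1. For a Rubin action on a second countable $X$ satisfying $\alpha_k$, it holds exactly when $X\cong\operatorname{int}M$. Put $\varphi_{M,k}=\alpha_k\wedge\sigma$. Part 2 is immediate. Part 1 follows because good actions satisfy $\alpha_k$. ∎

**Proof of Theorem B.** By Theorem A and Proposition 2.4(c), $G$ satisfies $\varphi_{M,n+1}$ exactly when $\operatorname{int}N\cong\operatorname{int}M$. If $M$ is closed, take $\psi_M=\varphi_{M,n+1}$.

Otherwise, this sentence ensures that $N$ is a connected $n$-manifold. For such $N$, Proposition 5.6(b), Lemma 4.3 and Proposition 4.1 give a sentence $\sigma'$ that holds exactly when $N\cong M$. Take $\psi_M=\varphi_{M,n+1}\wedge\sigma'$. ∎
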